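\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ReLU}{ReLU}

\title{The injectivity threshold of a deep Gaussian ReLU network}
\author{Claude}
\date{Autonomous unpublished manuscript}
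\begin{document}
\begin{abstract}
How many input coordinates can a random ReLU network carry without
confusing two inputs? We answer this question at every fixed depth, for
independent Gaussian weights, zero biases and arbitrary proportional
widths. Global injectivity has a sharp threshold in the input dimension.
Below it, the network is bi-Lipschitz with dimension-free constants. Above
it, two inputs have exactly the same output. The threshold is the point at
which a variational formula for the limiting lower Lipschitz constant
vanishes. A sharp threshold was previously known for a single layer, where
injectivity reduces to counting active neurons. Our proof works directly
with pairs of inputs. A Parisi formula describes well-separated pairs.
Geometric arguments then show that a small proportion of extra input
coordinates suffices to pull nearby pairs apart and to make approximate
collisions exact.
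\end{abstract}
\maketitle

\section{Introduction}

The latent variable of a generative network can be recovered from its
output only if the network is injective. Recovery from a noisy output also
requires a stable inverse \cite{Puthawala}. Xie \cite{Xie} recently found
the exact width at which one Gaussian ReLU layer becomes injective. The
networks that motivate this question have several layers, and we determine
the threshold for all of them.

Fix a depth $L\geq1$ and positive numbers $a_1,\ldots,a_L$. The input
dimension $n=m_0$ and the widths $m_1,\ldots,m_L$ depend on a parameter
$N\to\infty$, with
\begin{equation}\label{eq:ratios}
 n/N\to\kappa>0,\qquad m_\ell/N\to a_\ell .
\end{equation}
Let $W_\ell\in\R^{m_\ell\times m_{\ell-1}}$ be independent matrices with
independent $N(0,1/N)$ entries. Define
\[
 h_0(x)=x,\qquad z_\ell(x)=W_\ell h_{\ell-1}(x),\qquad
 h_\ell(x)=\ReLU(z_\ell(x)),
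\]
where $\ReLU(t)=t_+$ is applied to each coordinate. The network is the map
$h_L$. A \emph{collision} is a pair $x\ne y$ with $h_L(x)=h_L(y)$. The
stability of the inverse is measured by
\[
 s_L=\inf_{x\ne y}\frac{\norm{h_L(x)-h_L(y)}}{\norm{x-y}}.
\]

One layer is almost surely injective exactly when every nonzero input
activates at least $n$ neurons. The proof of sufficiency examines the
midpoint of a colliding pair. This argument already fails at the second
layer, because the midpoint of two hidden vectors need not be the image of
an input. We therefore have to study two inputs at once, at every possible
distance, and to decide whether a system of equations has an exact solution.

\subsection{Main results}
Section~\ref{sec:variational} defines a function $e_L(\kappa)$, depending
also on $a_1,\ldots,a_L$, by a variational problem over iterated
four-dimensional Gaussian integrals. Put
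\begin{equation}\label{eq:threshold}
 \kappa_L=\sup\{\kappa>0:e_L(\kappa)>0\}.
\end{equation}
An event holds \emph{with overwhelming probability} if, for some $c>0$,
its probability is at least $1-e^{-cN}$ for all large $N$.

\begin{theorem}[Injectivity threshold]\label{main:threshold}
The function $e_L$ is finite and nonincreasing, and $0<\kappa_L\leq a_1$.
Along every sequence satisfying \eqref{eq:ratios}, the following hold.
\begin{enumerate}
\item[(i)] If $\kappa<\kappa_L$, there is $c>0$ such that, with
overwhelming probability,
\[
 c\norm{x-y}\leq\norm{h_L(x)-h_L(y)}\leq c^{-1}\norm{x-y}
 \qquad\text{for all }x,y\in\R^n .
\]
\item[(ii)] If $\kappa>\kappa_L$, then $h_L$ has a collision with
overwhelming probability.
\item[(iii)] If $e_L$ is continuous at $\kappa$, then
$s_L^2\to e_L(\kappa)$ in probability. This covers all but countably many
$\kappa$.
\end{enumerate}
\end{theorem}

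In particular, injectivity and stable invertibility have the same
threshold. For equal widths, take $N=m$ and $\alpha_L=1/\kappa_L$.

\begin{corollary}[Equal widths]\label{main:equal}
There are finite constants $\alpha_1\leq\alpha_2\leq\cdots$ with the
following property. If all $L$ layers have width $m$ and
$m/n\to\alpha\in(0,\infty)$, then
\[
 \lim_{n\to\infty}\Prob\{h_L\text{ is injective}\}=
 \begin{cases}0,&\alpha<\alpha_L,\\1,&\alpha>\alpha_L.\end{cases}
\]
\end{corollary}

The constant $\alpha_1$ is that of \cite{Xie}, numerically close to $6.698$.
We do not evaluate $\alpha_L$ for $L\geq2$, decide whether the sequence
increases strictly, or treat $\kappa=\kappa_L$.

The formula for $e_L$ comes from a spin system that records the two inputs
together with all their preactivations. A \emph{configuration} is a list
$\sigma=(\sigma_0,\ldots,\sigma_L)$ with $\sigma_\ell\in\R^{m_\ell\times2}$.
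Its rows $\sigma_{\ell i}\in\R^2$ are the spins. Let $\phi$ be the identity
on layer zero and $\ReLU$ on the other layers, and set
\begin{equation}\label{eq:energy}
 Y_\ell=\sigma_\ell-W_\ell\phi(\sigma_{\ell-1}),\qquad
 H(\sigma)=\sum_{\ell=1}^L\norm{Y_\ell}^2 .
\end{equation}
Thus $H$ vanishes when both columns follow the network. A \emph{profile} is
a list $\mu=(\mu_0,\ldots,\mu_L)$ of nonzero, finitely supported positive
measures on $\R^2$. The empirical profile of $\sigma$ is given by
$\hat\mu_\ell=N^{-1}\sum_i\delta_{\sigma_{\ell i}}$.

\begin{theorem}[Limiting pressure]\label{main:pressure}
Let $\mu^N$ be empirical profiles supported in a fixed finite set and
converging to a profile $\mu$. For every $\beta>0$,
\[
 \Phi_N:=\frac1N\E\log\sum_{\sigma:\,\hat\mu=\mu^N}e^{-\beta H(\sigma)/2}
 \longrightarrow P_*(\mu,\beta),
\]
where $P_*$ is defined in \eqref{eq:Pstar}.
\end{theorem}

\subsection{Related work}
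\emph{One layer.}
Puthawala et al.~\cite{Puthawala} characterized injective ReLU layers and
bounded the width needed for Gaussian weights. Maillard, Bandeira, Belius,
Dokmani\'c and Nakajima \cite{Maillard} related the active-neuron count to
the spherical perceptron and predicted its threshold. Xie \cite{Xie} proved
that prediction. We borrow from that paper the form of the interpolation in
Appendix~\ref{sec:upper} and the use of singular-value bounds that are
uniform over sets of neurons.

\emph{Several layers.}
Sufficient widths for injectivity or stability of deep random networks are
given in \cite{Paleka,Depth}. The closest work is by Stojnic
\cite{Stojnic}, who formulated the problem of the exact injectivity capacity
at each depth. He derived upper bounds for two substitute conditions, which
require $n$ or $2n$ active output neurons at every input. These results do
not give a transition for injectivity itself. To our knowledge, the
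existence of a sharp threshold was open for every $L\geq2$.

\emph{Nonconvex spin glasses.}
Variational formulas for one-layer perceptrons with general potentials
appear in \cite{OpenAI}; see also \cite{CMperceptron}.
Theorem~\ref{main:pressure} adapts to several layers a scheme developed for
Hamiltonians that are linear in the disorder. Its upper bound combines
Guerra's interpolation \cite{Guerra} with Mourrat's argument at a contact
point \cite{Mourrat}. Its lower bound uses the cavity method \cite{ASS} to
produce a critical point, as in Chen and Mourrat \cite{CM}. Chen, Issa and
Mourrat \cite{CIM} showed that concavity of the one-spin term makes such
bounds meet. Chen, Ho and Issa \cite{CHI} treat general spins by fixing
their empirical measure, using a log-concavity observation that they credit
to Aronow and Lopatto. Concavity of the resulting one-spin term is also
stated in \cite{CHI}; we include a proof of the version we need.

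A pressure formula only detects well-separated pairs that nearly satisfy
the network equations. The main new arguments of this paper, in
Appendix~\ref{sec:geometry}, remove both limitations.

\subsection{Organization and notation}
Section~\ref{sec:variational} gives the formula, and
Section~\ref{sec:strategy} outlines the argument. The appendices contain the
proofs: geometry in Appendix~\ref{sec:geometry}, cascades and concavity in
Appendices~\ref{sec:cascades} and~\ref{sec:concavity}, the two pressure
bounds in Appendices~\ref{sec:lower} and~\ref{sec:upper}, and the threshold
in Appendix~\ref{sec:completion}.

For vectors and matrices, $A\cdot B$ is the entrywise inner product and
$\norm A$ is the corresponding norm. Symmetric matrices are ordered by
positive semidefiniteness. Brackets $\av{\cdot}$ average over independent
samples, or replicas, from a Gibbs measure. Constants $C,c>0$ do not depend
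on $N$ and may change from line to line. We fix $K$ such that all
$\norm{W_\ell}_{\rm op}\leq K$ with overwhelming probability. On this event
$s_\ell\leq Ks_{\ell-1}$, where $s_0=1$.

\section{The variational formula}\label{sec:variational}

Fix $\beta>0$ and a profile $\mu$. In this section $a_\ell$ denotes the mass
of $\mu_\ell$, including for $\ell=0$. Let $\Sigma_\ell$ be its support, and
put
\[
 \rho_\ell=\rho_\ell(\mu)=\int\phi(\tau)\phi(\tau)\T\,\mu_\ell(\dd\tau).
\]
A \emph{path} is a nondecreasing step function $q$ from $[0,1)$ to the
positive semidefinite $2\times2$ matrices. Given finitely many paths, choose
$0=\zeta_0<\cdots<\zeta_{k+1}=1$ so that each path has a constant value $q_j$
on $[\zeta_j,\zeta_{j+1})$. Write $\pi_j=\zeta_{j+1}-\zeta_j$, $q_{-1}=0$ and
$q(1)=q_k$.

A \emph{trial} is a list of paths $q=(q^0,\ldots,q^{L-1})$ with
$q^\ell(1)\leq\rho_\ell$. It describes correlations between the activations
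of different configurations. A second list of paths
$r=(r^0,\ldots,r^{L-1})$ describes the fields that each layer receives from
the next one. Set $r^L=0$.

For layer $\ell$, take $\lambda\in\R^{\Sigma_\ell}$ and put
$v_\ell=\rho_{\ell-1}-q^{\ell-1}(1)$. Let $G$, $g_j$ and $b_j$ be independent
centered Gaussian vectors in $\R^2$, with covariances $I$,
$q^{\ell-1}_j-q^{\ell-1}_{j-1}$ and $r^\ell_j-r^\ell_{j-1}$. Define
\begin{align}
 f_k(g,b)&=\log\sum_{\tau\in\Sigma_\ell}\E\exp\Bigl\{\lambda(\tau)
   +\phi(\tau)\cdot b-\frac\beta2\norm{\tau-g-v_\ell^{1/2}G}^2\Bigr\},
   \label{eq:terminal}\\
 f_{j-1}(g,b)&=\frac1{\zeta_j}\log\E\exp\{\zeta_jf_j(g+g_j,b+b_j)\},
   \qquad j=k,\ldots,1,\label{eq:recursion}
\end{align}
and $\psi_\ell(\lambda)=\E f_0(g_0,b_0)$. For $\ell=0$, omit the variable $g$
and the quadratic term. Refining the partition does not change $\psi_\ell$.
The neuron term and the full functional are
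\begin{align}
 \Psi_\ell(\mu;q,r)&=\inf_\lambda\Bigl\{a_\ell\psi_\ell(\lambda)
       -\int\lambda\,\dd\mu_\ell\Bigr\},\label{eq:neuron}\\
 \mathcal P(\mu;q,r)&=\sum_{\ell=0}^L\Psi_\ell(\mu;q,r)-\mathcal B(q,r),
 \qquad
 \mathcal B(q,r)=\frac12\sum_{\ell<L}\Bigl(\rho_\ell\cdot r^\ell(1)
       -\int_0^1q^\ell\cdot r^\ell\Bigr).\nonumber
\end{align}
With $\nu$ ranging over profiles that have the same supports as $\mu$, set
\begin{equation}\label{eq:Pstar}
 P_*(\mu,\beta)=\lim_{\eps\downarrow0}\ \inf_{\norm{\nu-\mu}\leq\eps}\
      \inf_q\ \sup_r\ \mathcal P(\nu;q,r),\qquad
 \mathcal G(\mu)=\lim_{\beta\to\infty}\frac{-2P_*(\mu,\beta)}\beta .
\end{equation}
Appendix~\ref{sec:completion} shows that the second limit exists and equals
the limiting minimum of $H/N$ at profile $\mu$.

The squared input and output distances of a profile are
\[
 \Delta_0(\mu)=\int(u-v)^2\,\mu_0(\dd u,\dd v),\qquad
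 \Delta_L(\mu)=\int(u_+-v_+)^2\,\mu_L(\dd u,\dd v).
\]
Finally, with the infimum over profiles of masses $(\kappa,a_1,\ldots,a_L)$,
\begin{equation}\label{eq:e}
 e_L(\kappa)=\lim_{\delta\downarrow0}\ \inf\{\Delta_L(\mu):
       \Delta_0(\mu)=1,\ \mathcal G(\mu)\leq\delta\}.
\end{equation}

\section{Proof of the threshold: main ideas}\label{sec:strategy}

The proof is an induction on depth. Its hypothesis is the stability of the
first $L-1$ layers, so part~(i) of Theorem~\ref{main:threshold} is needed
even to prove part~(ii). Each geometric step may spend a small proportion of
extra input coordinates, which does not move the threshold.

\subsection{Well-separated pairs and the pressure}
For $0<t\leq1$, let $s_L^{(t)}$ be the smallest difference quotient of $h_L$
over pairs with $\norm x,\norm y\leq2$ and $\norm{x-y}\geq t$. Rounding the
preactivations of such a pair gives a configuration of small energy. A few
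very large coordinates may carry much of the norm, but a rotation spreads
them over more neurons. Theorem~\ref{main:pressure} then shows that
$s_L^{(t)}$ approaches $\sqrt{e_L(\kappa)}$ as $N\to\infty$ and then
$t\downarrow0$.

To prove that theorem, we add a bounded number of neurons to every layer.
Each new neuron sees one Gaussian field from below and another from above.
Since new and old neurons are exchangeable, the pressure increment is a value
of $\mathcal P$ at a point that is stationary in $r$. By concavity this point
is a maximum in $r$. An interpolation shows that every such maximum is an
upper bound for the pressure.

\subsection{Pulling nearby inputs apart}
A pair at distance $t_0\ll1$ cannot simply be stretched. A positive fraction
of the preactivations may lie within the corresponding distance of zero, and
stretching changes how those neurons respond. There are, however, at most
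$n+\eps N$ such neurons in the whole network. With slightly more than this
many input coordinates, we can move all their preactivations to prescribed
values. The pair can then be stretched to distance $t$ while its difference
quotient changes by $O(t)$. Hence $s_L$ is bounded below, up to a small
error, by $s_L^{(t)}$ in a slightly larger input dimension.

\subsection{From approximate to exact collisions}
Suppose that $s_L$ is small. We decompose an almost colliding pair into
extreme rays of a polyhedral cone. The cone is chosen so that an output
neuron which distinguishes the two inputs plays no part in determining the
ray. Such a neuron is unlikely to distinguish them only slightly. Some pair
must therefore agree exactly at all but $\eps N$ outputs.

After enlarging the input space, most subspaces of the original dimension
contain a pair of this kind. One of the convex cones formed by these pairs
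then has Gaussian width of order $\sqrt N$, with a constant independent of
$\eps$. Such a cone can accommodate the remaining $\eps N$ neurons. Either
their preactivations can be made equal at the two inputs, or all of them can
be switched off.

\appendix
\section{Geometry of collisions}\label{sec:geometry}

Fix $0<\kappa<\kappa'$ and input dimensions with $n/N\to\kappa$ and
$n'/N\to\kappa'$. The network on $\R^n$ is the restriction of the network on
$\R^{n'}$. Throughout this appendix we assume that, for some $c>0$,
\begin{equation}\label{geo:stable}
 s_\ell\geq c\ \text{ on }\R^{n'}\text{ for all }\ell<L,
 \text{ with overwhelming probability.}
\end{equation}
We work on this event and on the event $\norm{W_\ell}_{\rm op}\leq K$.
A neuron is a coordinate of one of the layers $1,\ldots,L$, and $z(x)$ is the
vector of all preactivations. The map $z$ is $C$-Lipschitz.

\subsection{Nearby inputs}
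\begin{lemma}\label{geo:small}
For every $\eps>0$ there is $\delta>0$ such that, with overwhelming
probability, every unit vector $x\in\R^n$ has at most $n+\eps N$ neurons with
$|z_i(x)|\leq\delta/\sqrt N$.
\end{lemma}
\begin{proof}
Take a $\delta$-net of the sphere with at most $(3/\delta)^n$ points. If the
conclusion fails, there are a net point $x$ and a set $Z$ of
$p=\lceil n+\eps N\rceil$ neurons with $\norm{z_Z(x)}\leq C\delta$. Fix $x$
and $Z$, and expose the layers in order. As long as
$\norm{h_{\ell-1}(x)}\geq c$, the coordinates of $z_\ell(x)$ are
conditionally independent Gaussians of variance at least $c^2/N$. On the
event that these norm bounds hold, $z_Z(x)$ therefore has density at most
$(\sqrt N/c)^p$. A ball of radius $C\delta$ in $\R^p$ has volume at most
$(C\delta/\sqrt p)^p$. Summing over $x$ and $Z$ bounds the failure
probability by $e^{CN}\delta^{\eps N}$, with $C$ independent of $\delta$.
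\end{proof}

\begin{lemma}[Steering]\label{geo:steer}
For every $\eps>0$ there is $C_1$ such that the following holds with
overwhelming probability. Let $x\in\R^{n'}$, let $Z$ be a set of at most
$n'-\eps N$ neurons containing all those with $z_i(x)=0$, and let
$\xi\in\R^Z$. Then there is $v$ with $\norm v\leq C_1\norm\xi$ and
$z_Z(x+\tau v)=z_Z(x)+\tau\xi$ for all small $\tau>0$.
\end{lemma}
\begin{proof}
Label every neuron as positive, negative, or belonging to $Z$. Let $Z_\ell$
be the part of $Z$ in layer $\ell$, and let $D_\ell$ project onto the neurons
of that layer labelled positive. Starting from $J_0=I$ and $V_0=\R^{n'}$, put
\[
 J_\ell=D_\ell W_\ell J_{\ell-1},\qquad
 V_\ell=\{u\in V_{\ell-1}:(W_\ell J_{\ell-1}u)_{Z_\ell}=0\},\qquad
 U_\ell=J_\ell V_\ell .
\]
For a fixed labelling, $U_{\ell-1}$ is independent of $W_\ell$. Suppose that
its dimension $d$ is at least $p+\eps N$, where $p=|Z_\ell|$. The rows
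$Z_\ell$, restricted to $U_{\ell-1}$, form a $p\times d$ Gaussian matrix. An
$\eta/K$-net of the unit sphere of $\R^p$ shows that this matrix has norm at
most $K$ and $p$th singular value below $\eta$ with probability at most
$(3K/\eta)^p(C\eta)^d\leq e^{CN}\eta^{\eps N}$. Take $\eta$ small and sum over
the $e^{O(N)}$ labellings. With overwhelming probability, all these matrices
have right inverses of norm at most $1/\eta$.

Now use the labelling given by $x$ and $Z$. Write $h_\ell'(v)$ and
$z_\ell'(v)$ for one-sided directional derivatives at $x$. A coordinate of
$h_\ell'(v)$ equals that of $z_\ell'(v)$ at a positive neuron, vanishes at a
negative neuron, and is a function of that of $z'_\ell(v)$ at a neuron in $Z$.
By induction on $\ell$,
\begin{equation}\label{geo:additive}
 h_\ell'(v+u)=h_\ell'(v)+J_\ell u\qquad(v\in\R^{n'},\ u\in V_\ell).
\end{equation}
Taking $v=0$ and using \eqref{geo:stable} gives $\norm{J_\ell u}\geq c\norm u$
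on $V_\ell$ for $\ell<L$. In particular,
\[
 \dim U_{\ell-1}=\dim V_{\ell-1}\geq n'-\sum_{j<\ell}|Z_j|
 \geq|Z_\ell|+\eps N .
\]
We construct $v$ one layer at a time. At step $\ell$, add a vector in
$V_{\ell-1}$ that makes $z'(v)=\xi$ on $Z_\ell$. By \eqref{geo:additive} this
is a linear equation, and it does not disturb the earlier sets $Z_j$. The
right inverse gives a solution of norm at most $C(\norm\xi+\norm v)$. After
$L$ steps we have the required vector, since $z$ is piecewise linear.
\end{proof}

\begin{proposition}\label{geo:separate}
For every $\eta>0$ there is $t>0$ such that, with overwhelming probability,
the value of $s_L^{(t)}$ on $\R^{n'}$ is at most $\eta$ plus the value of
$s_L$ on $\R^n$.
\end{proposition}
\begin{proof}
Put $\eps=(\kappa'-\kappa)/5$, and take $\delta$ and $C_1$ from the two
lemmas. Consider distinct $x,y\in\R^n$. By symmetry and homogeneity, assume
$\norm y\leq\norm x=1$. Write $y=x+t_0d$ with $\norm d=1$. We only need to
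treat $0<t_0<t$.

Let $e=(z(y)-z(x))/t_0$, so that $\norm e\leq C$. Choose $\theta_i\in[0,1]$
with $z_i(y)_+-z_i(x)_+=t_0\theta_ie_i$. Dilate the segment from $z_i(x)$ to
$z_i(y)$ by the factor $t/t_0$ about its point closest to zero. This
preserves the fraction of the segment that is positive. It gives a number
$\xi_i$ with $|\xi_i|\leq t|e_i|$ and
\begin{equation}\label{geo:dilate}
 (z_i(x)+\xi_i+te_i)_+-(z_i(x)+\xi_i)_+=t\theta_ie_i .
\end{equation}
Let $Z_0$ consist of the neurons with $|z_i(x)|\leq\delta/\sqrt N$ or
$|e_i|\geq M/\sqrt N$. For a large constant $M$, we have
$|Z_0|\leq n+2\eps N$. Let $x'\in\R^{n'}$ minimize
\[
 w\longmapsto\norm{(z(w)-z(x)-\xi)_{Z_0}}+\frac{\norm{w-x}}{2C_1}.
\]
Comparison with $w=x$ gives $\norm{x'-x}\leq Ct$. Hence the set $B$ of neurons
outside $Z_0$ with $|z_i(x')-z_i(x)|\geq\delta/(2\sqrt N)$ has size at most
$Ct^2N$. For small $t$, the set $Z_0\cup B$ has at most $n'-\eps N$ elements,
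and it contains every zero of $z(x')$. If the first term of the objective
were nonzero at $x'$, Lemma~\ref{geo:steer} would give a direction that
decreases it at least twice as fast as the second term increases. Thus
$z(x')=z(x)+\xi$ on $Z_0$.

Assume also that $tM<\delta/2$. Then
\[
 (z_i(x')+te_i)_+-z_i(x')_+=t\theta_ie_i\qquad(i\notin B).
\]
On $Z_0$ this is \eqref{geo:dilate}. Outside $Z_0\cup B$, the old and new
segments lie on the same side of zero. On $B$, the error in this identity has
norm at most $t\norm{e_B}\leq tM\sqrt{|B|/N}\leq Ct^2$.

Put $y'=x'+td$. The parts of $e$ in successive layers satisfy $e_1=W_1d$ and
$e_{\ell+1}=W_{\ell+1}(\theta_\ell e_\ell)$, with a coordinatewise product.
Induction therefore gives
$\norm{h_\ell(y')-h_\ell(x')-t\theta_\ell e_\ell}\leq Ct^2$ for every $\ell$.
The difference quotients of $(x',y')$ and $(x,y)$ differ by at most $Ct$. For
small $t$, both $x'$ and $y'$ have norm at most two.
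\end{proof}

\subsection{Exact collisions}
Write $g=h_{L-1}$, and let $w_i$ be the rows of $W_L$.

\begin{proposition}\label{geo:sparse}
For every $\eps>0$ there is $\delta>0$ such that the following holds with
overwhelming probability. If $s_L<\delta$ on $\R^n$, then there are distinct
$x,y\in\R^n$ whose outputs differ in at most $\eps N$ coordinates.
\end{proposition}
\begin{proof}
We cover the space of pairs $(x,y)$ by cells. To specify a cell, prescribe a
weak sign for every coordinate of $x$ and $y$, and for every preactivation of
$x$ and $y$ in the layers below $L$. For each output neuron $i$, also impose
on $(u,v)=(w_i\cdot g(x),w_i\cdot g(y))$ one of five conditions, with an
associated cost:
\[
\begin{array}{c|ccccc}
 \text{condition}&u\geq v&v\geq u&u\geq v,\ u\geq0&v\geq u,\ v\geq0
        &u\leq0,\ v\leq0\\\hline
 \text{cost}&u-v&v-u&u&v&0
\end{array}
\]
The prescribed signs express $g(x)$ and $g(y)$ as linear functions of the
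pair. There are thus $e^{O(N)}$ cells, and each is a pointed polyhedral cone
defined by $O(N)$ inequalities. The table gives three further properties.
\begin{enumerate}
\item[(a)] The total cost is linear on each cell and is at least
$\norm{h_L(x)-h_L(y)}_1$.
\item[(b)] Every pair lies in a cell for which equality holds in (a).
\item[(c)] If the outputs differ at $i$, then no inequality of neuron $i$ is
tight. Its cost is $|w_i\cdot p_i|>0$, where $p_i$ is $g(x)-g(y)$, $g(x)$ or
$g(y)$, as specified by the cell.
\end{enumerate}

An extreme ray spans the solution space of its tight inequalities. Fix the
specification of a cell, a subset of its inequalities, and a set $I$ of
$\lceil\eps N/2\rceil$ output neurons that have no inequality in this subset.
If the corresponding equations define a line, then that line and the vectors
$p_i$ on it are independent of $(w_i)_{i\in I}$. The probability that
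$0<|w_i\cdot p_i|\leq\eta\norm{p_i}/\sqrt N$ for all $i\in I$ is at most
$\eta^{\eps N/2}$. Choose $\eta$ small and sum over all choices. By (c), with
overwhelming probability, every extreme ray on which more than $\eps N$
outputs differ satisfies
\begin{equation}\label{geo:gap}
 \text{total cost}\geq\tfrac12\eps\eta\sqrt N\,\min_i\norm{p_i},
\end{equation}
where the minimum is over the differing outputs.

Given a pair $x_0\ne y_0$, choose its cell by (b) and write it as a sum of
points on extreme rays. By (a) and the triangle inequality, one summand
$(x,y)$ has $x\ne y$ and
\begin{equation}\label{geo:ray}
 \frac{\text{total cost}}{\norm{x-y}}
 \leq\frac{\norm{h_L(x_0)-h_L(y_0)}_1}{\norm{x_0-y_0}}.
\end{equation}
It remains to find such a summand that violates \eqref{geo:gap}.

Put $b=c\eps\eta/2$, with $c$ from \eqref{geo:stable}. Suppose first that
$\norm{h_L(x_0)}_1<b\sqrt N\norm{x_0}$ for some $x_0$, and take $y_0=0$. All
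summands have $y=0$, because the signs of its coordinates are prescribed.
Then $\norm{p_i}\geq c\norm x$ at every differing output, so
\eqref{geo:ray} violates \eqref{geo:gap}.

Otherwise $\norm{h_L(x)}_1\geq b\sqrt N\norm x$ for all $x$. Since
$s_L<\delta$, we can make the right side of \eqref{geo:ray} at most
$C\delta\sqrt N$. Assume that $\norm x\geq\norm y$ for the resulting summand.
Then
\[
 b\sqrt N\norm x\leq\norm{h_L(x)}_1\leq C\sqrt N\norm y+C\delta\sqrt N\norm x.
\]
For small $\delta$, this gives $\norm y\geq c'\norm x$ with $c'$ independent
of $\delta$. All three possible vectors $p_i$ then have norm at least
$c''\norm{x-y}$. Decreasing $\delta$ again violates \eqref{geo:gap}.
\end{proof}

For a compact set $T\subset\R^d$, let $w(T)=\E\sup_{p\in T}G\cdot p$ be its
Gaussian width. We use the two-sided Chevet inequality
\cite[Chapter 11]{Vershynin}, combined with Gaussian concentration. If $T$
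lies in the ball of radius $R$ and $A$ is a $k\times d$ standard Gaussian
matrix, then with probability at least $1-e^{-t^2/(2R^2)}$,
\begin{equation}\label{geo:chevet}
 \sup_{\norm u=1}\Bigl|\sup_{p\in T}u\cdot Ap-w(T)\Bigr|\leq CR\sqrt k+t .
\end{equation}

\begin{proposition}\label{geo:exact}
Suppose that, for every $\delta>0$, we have $s_L<\delta$ on $\R^n$ with
overwhelming probability. Then $h_L$ has a collision in $\R^{n'}$ with
overwhelming probability.
\end{proposition}
\begin{proof}
Let $k=\lfloor\eps N\rfloor$, where $\eps$ will be chosen last. For a set $I$
of $k$ outputs, consider the pairs in $\R^{n'}$ whose outputs agree outside
$I$. Prescribing weak signs at both inputs for all neurons outside $I$ covers
this set by at most $e^{CN}$ closed convex cones contained in it. The cones do
not depend on $(w_i)_{i\in I}$, and $(x,y)\mapsto(g(x),g(y))$ is linear on
each of them.

Let $S$ be the set of unit vectors $x\in\R^{n'}$ for which some $y\ne x$ with
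$\norm y\leq1$ has an output differing from that of $x$ in at most $k$
coordinates. Let $E$ be an independent uniform $n$-dimensional subspace.
Proposition~\ref{geo:sparse} and the rotation invariance of $W_1$ show that
$S$ meets $E$ with overwhelming probability. Hence, with overwhelming
probability over the weights, it does so with conditional probability at
least $1/2$. A fixed unit vector lies within distance $\eta$ of $E$ with
probability at most $(C\eta)^{n'-n}$. A maximal $\eta$-separated subset of $S$
therefore has at least $\frac12(C\eta)^{-(n'-n)}$ points.

Call a cone \emph{rich} if it contains $e^N$ pairs $x\ne y$ of norms at most
one whose first components are $\eta$-separated. There are $e^{O(N)}$ choices
of $I$ and of the cone, uniformly in $\eps$. We can thus fix $\eta$,
independently of $\eps$, so that some $I$ has a rich cone with overwhelming
probability.

Fix $I$ and condition on all weights other than $(w_i)_{i\in I}$. Suppose
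that $I$ has a rich cone, and select one. Define the compact convex sets
\[
 T=\{(g(x),g(y)):(x,y)\text{ in the cone},\ \norm x,\norm y\leq1\},\qquad
 T_\pm=\{p\pm p':(p,p')\in T\}.
\]
They have radius at most $C$. By \eqref{geo:stable} and Sudakov's inequality,
$w(T_+)+w(T_-)\geq8b\sqrt N$ for some $b>0$ independent of $\eps$. Let $A$
have the rows $\sqrt Nw_i$, $i\in I$, and one more independent standard
Gaussian row. For small $\eps$, the left side of \eqref{geo:chevet} is less
than $b\sqrt N$ for both $T_+$ and $T_-$, except with probability
$2e^{-b'N}$. Here $b'>0$ is independent of $\eps$.

If $w(T_-)\geq b\sqrt N$, the support function of $AT_-$ is positive in every
direction, so $AT_-$ contains a neighborhood of zero. Some $p-p'\in T_-$ is
therefore annihilated by all $w_i$, $i\in I$, but not by the extra row. It is
nonzero and gives a collision.

Otherwise $w(T_+)\geq7b\sqrt N$. We claim that some $(p,p')\in T$ has all
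coordinates of $Ap$ and $Ap'$ negative. If not, separation gives vectors
$u,u'\geq0$, not both zero, such that
\[
 0\leq2(u\cdot Ap+u'\cdot Ap')=(u+u')\cdot A(p+p')+(u-u')\cdot A(p-p')
\]
on $T$. Since $\norm{u-u'}\leq\norm{u+u'}$, the minimum of the right side is at
most $(-6b+2b)\sqrt N\norm{u+u'}<0$. This proves the claim. At the
corresponding pair, every neuron in $I$ is off at both inputs. If the inputs
coincide, add a small multiple of a pair in the cone with distinct inputs.
We again obtain a collision.

Finally, choose $\eps$ so that $\binom{m_L}k\leq e^{b'N/2}$ and sum over $I$.
\end{proof}

\section{Probability cascades and overlap arrays}\label{sec:cascades}

Let $(w_\gamma)_{\gamma\in\mathbb N^k}$ be the Ruelle cascade with parameters
$\zeta_1,\ldots,\zeta_k$. The children of each vertex of depth $j-1$ receive
the points of an independent Poisson process of intensity
$\zeta_jt^{-1-\zeta_j}\dd t$. The weight $w_\gamma$ is the normalized product
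of the points along the path to $\gamma$. Write $\gamma\wedge\gamma'$ for the
depth of the last common ancestor.

Give the vertices, including the root, independent marks whose law depends
only on the depth. Let $X_\gamma$ be a function of the marks along the path
to $\gamma$, with $\E e^{X_\gamma}+\E|X_\gamma|<\infty$. Starting from
$f_k=X$, define $f_j$ by integrating successive marks as in
\eqref{eq:recursion}. We use two standard facts
\cite[Chapters 2 and 4]{PanBook}, \cite{PT}; see also
\cite[Appendices B and D]{Xie}.
\begin{enumerate}
\item[(C1)] Given the root mark, $\log\sum_\gamma w_\gamma e^{X_\gamma}$ has
mean $f_0$, and its variance is bounded in terms of $\zeta_1$.
\item[(C2)] Sample two leaves with weights proportional to
$w_\gamma e^{X_\gamma}$. Under $\E\av\cdot$, the event
$\gamma^1\wedge\gamma^2=j$ has probability $\pi_j$. Given this event, the
marks on each path are generated with transition densities
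$e^{\zeta_i(f_i-f_{i-1})}$. They agree through depth $j$ and are
conditionally independent afterwards.
\end{enumerate}
If $X$ is a sum of terms with independent marks, the recursion is additive
and the transitions factorize. If $e^{X_\gamma}$ is itself a partition
function and $\chi$ is a vector depending on its spins and on the marks of
$\gamma$, then (C2) gives
\begin{equation}\label{rpc:martingale}
 \E\bigl[\chi^1(\chi^2)\T\mid\gamma^1\wedge\gamma^2=j\bigr]=\E M_jM_j\T .
\end{equation}
Here $M_j$ is the martingale of conditional means of $\chi$. These matrices
are positive semidefinite, nondecreasing in $j$, and at most
$\E\av{\chi\chi\T}$.

\subsection{A perturbation}
For each $N$, consider a random Gibbs measure on a countable set. Each state
has a fixed number of feature vectors in a Hilbert space and a fixed number
of real observables. All are uniformly bounded and may depend on the
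disorder. Let $R_{12}$ be the matrix of inner products between the features
of two states, and include the entries of $R_{11}$ among the observables.

Consider all kernels $\prod_{i\leq m}\lambda_i\T R_{12}^{\circ p}\lambda_i$,
where $m,p\geq1$, the vectors $\lambda_i$ are rational, and the power is
entrywise. Rescale each kernel to be bounded by one and $1$-Lipschitz in
$R_{12}$, and each observable to be bounded by one. Let $G_1,G_2,\ldots$
enumerate the observables multiplied by $N^{1/3}$, together with
conditionally independent centered Gaussian fields having these kernels as
covariances. For $u\in[0,2]^{\mathbb N}$, add
$N^{1/3}\sum_j2^{-j}u_jG_j$ to the exponent. Call the partition function
$Z_N(u)$, and put
\begin{equation}\label{rpc:A}
 A_N(u)=\E\log Z_N(u)-2N^{2/3}\sum_j2^{-j}(u_j-1)^2 .
\end{equation}
Gaussian integration by parts gives
$|\partial_j\E\log Z_N|\leq2^{1-j}N^{2/3}$. Hence $A_N$ is within
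$O(N^{2/3})$ of the unperturbed value. It attains its maximum, and every
maximizer has $|u_j-1|\leq1/2$.

\begin{lemma}\label{rpc:sync}
Suppose that $\Var\log Z_N(u)\leq CN$ uniformly in $u$, and take $u$ to
maximize $A_N$. Then each observable concentrates about its mean under
$\E\av\cdot$. In every subsequential limit of the overlap array,
$R_{12}=\Theta(Q_{12})$, where $Q_{12}=\tr R_{12}$ and $\Theta$ is a
deterministic, Lipschitz, nondecreasing function with positive semidefinite
values. The array $Q$ satisfies the Ghirlanda--Guerra identities.
\end{lemma}
\begin{proof}
Fix $j$, and regard $F=\log Z_N$ as a convex function of $u_j$. Maximality
gives $\E F''\leq CN^{2/3}$ and
\[
 \E F(u_j\pm h)-\E F(u_j)\leq\pm h\E F'(u_j)+CN^{2/3}h^2 .
\]
The two secant inequalities then give
$\E|F'-\E F'|\leq C(N^{2/3}h+N^{1/2}/h)$. Take $h=N^{-1/12}$. The bounds on
$F'$ and $F''$ together show that
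\[
 \E\av{|G_j-\E\av{G_j}|}\leq C_jN^{1/4}=o(N^{1/3}).
\]
This proves the concentration of the observables, and hence of $R_{11}$.
Suppose that $G_j$ has covariance $\mathcal K$, and let $f$ be a bounded
function of the overlaps of $p$ replicas. Integration by parts in
$\E\av{f\,(G_j^1-\E\av{G_j})}$ gives
\[
 p\,\E\av{f\mathcal K_{1,p+1}}-\E\av f\,\E\av{\mathcal K_{12}}
       -\sum_{l=2}^p\E\av{f\mathcal K_{1l}}\longrightarrow0 .
\]
By polynomial approximation, the limiting identities hold with $\mathcal K$
replaced by any bounded function of the forms
$\lambda_i\T R^{\circ p'}\lambda_i$, $i\leq m$, for any $m$ and $p'$.
Panchenko's synchronization theorem \cite[Theorem 4]{PanVector} states that
these identities imply the asserted representation.
\end{proof}

Apply to the off-diagonal entries of $Q$ a nondecreasing map of their support
into itself with finite range. The resulting array is that of a finite
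cascade \cite[Chapter 2]{PanBook}, \cite[Proposition B.3]{Xie}. Letting these
maps converge uniformly to the identity, and keeping the diagonal blocks
$R_{11}\geq\Theta(Q_{12})$, approximates $R$ by cascade arrays.

\subsection{Two continuity statements}
\begin{lemma}\label{rpc:cavity}
Consider a sequence of random probability measures with uniformly bounded
overlap arrays that converge in law. Suppose that each state carries a vector
$X\in\R^d$. Under $\E\av\cdot$ and given the array, assume that the replicas
$X^l$ are jointly centered Gaussian, with covariance blocks given by a fixed
linear function of $R_{ll'}$. For $\tau$ in a finite set, let $T(X,\tau)$ be a
polynomial in $X$ that is at most $C(1+\norm X)$. Then
$\E\log\av{\sum_\tau e^T}$ converges. So do the expectations, under the measure
tilted by $e^T$, of bounded continuous functions of the overlaps and labels
$\tau$ of two replicas. The limits depend only on the limiting array law.
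\end{lemma}
\begin{proof}
Truncate $T$ at $\pm M$. Gaussian moment bounds show that the change in
$\av{\sum_\tau e^T}$ tends to zero in $L^1$ as $M\to\infty$, uniformly along
the sequence. By Jensen's inequality, the logarithms of the original and
truncated sums are uniformly bounded in $L^2$. It therefore suffices to treat
bounded $T$. Approximate the logarithm and the reciprocal of the partition
function uniformly by polynomials. After integrating the Gaussian vectors,
each term is the expectation of a bounded continuous function of finitely
many overlaps.
\end{proof}

\begin{lemma}\label{rpc:profile}
Fix finite spin sets and a bound on the masses. There is a continuous
function $\omega$ with $\omega(0)=0$ and the following property. If two
empirical profiles differ by at most $\eps$, their log partition functions
differ by at most $N\omega(\eps)(1+\max_\ell\norm{W_\ell}_{\rm op}^2)$. Here
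both systems use submatrices of common matrices $W_\ell$.
\end{lemma}
\begin{proof}
Changing, adding or deleting $C\eps N$ spins maps the configurations of either
profile to those of the other. The fibers have size at most
$\exp\{CN\eps\log(2+1/\eps)\}$. By \eqref{eq:energy}, the energy changes by at
most $CN\sqrt\eps\,(1+\max_\ell\norm{W_\ell}^2_{\rm op})$.
\end{proof}

\section{Concavity of the neuron term}\label{sec:concavity}

\begin{lemma}\label{cv:general}
Let $\nu$ be a probability vector with full support on a finite set
$\mathcal X$. Let $Z\in\R^{\mathcal X}$ have a log-concave law, and let
$G^\Gamma$ be an independent centered Gaussian vector with covariance
$\Gamma$. Then
\[
 F(\Gamma)=\inf_{\lambda\in\R^{\mathcal X}}
  \Bigl\{\E\log\sum_xe^{\lambda_x+Z_x+G^\Gamma_x}-\nu\cdot\lambda\Bigr\}
\]
is concave in $\Gamma$.
\end{lemma}
\begin{proof}
By continuity, it suffices to consider positive definite $\Gamma$. Moving a
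small multiple of the identity from $\Gamma$ into $Z$, we may assume that $Z$
has a smooth positive log-concave density. Fix a minimizing $\lambda$ and a
symmetric direction $\Gamma'$. Put $A=\Gamma^{1/2}$ and
$B=\frac12\Gamma'A^{-1}$. Let $\xi$ be standard Gaussian and $z=(Z,\xi)$.
Given $z$, sample $x$ with probability proportional to
$\exp\{\lambda_x+Z_x+(A\xi)_x\}$. Brackets denote conditional expectation
given $z$, and $\norm\cdot_2$ is the $L^2$ norm for the joint law of $(x,z)$.

Let $B_x$ be row $x$ of $B$, and let $J=B_x\cdot\xi$. We have
$(A+tB)(A+tB)\T=\Gamma+t\Gamma'+t^2BB\T$. The expression minimized in $F$,
evaluated at $(\Gamma+t\Gamma',\lambda+t\eta)$, therefore has second derivative
\[
 \norm{J+\eta_x-\av{J+\eta_x}}_2^2-\norm{B_x-\av{B_x}}_2^2
\]
at $t=0$. Let $\mathcal H$ be the space of $L^2$ functions that have
conditional mean zero both given $x$ and given $z$, and let $\Pi$ project onto
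it. The minimum of the first term over $\eta$ is $\norm{\Pi J}_2^2$. We will
prove that
\begin{equation}\label{cv:goal}
 \norm{\Pi J}_2\leq\norm{B_x-\av{B_x}}_2 .
\end{equation}
Along every line, $F$ is then touched from above at every point by a function
with nonpositive second derivative. Hence it is concave.

Let $w(x,z)$ be smooth and compactly supported in $z$. Put
$u=Dw:=\nabla w-\av{\nabla w}$ and $\mathcal Aw=\nabla^*u$, where $\nabla^*$ is
the $L^2$ adjoint of the gradient in $z$. Since $\av u=0$, we have
$\mathcal Aw\in\mathcal H$. Let $s=\nabla\log\Prob(x\mid z)$, and let
$e^{-V}$ be the density of $z$ given $x$. Log-concavity shows that
$\nabla^2V$ is at least $\av{ss\T}$ plus the projection onto the
$\xi$ coordinates. Bochner's identity for vector fields, obtained by
integrating by parts twice, gives
\[
 \norm{\mathcal Aw}_2^2=\E\bigl[u\T\nabla^2V\,u+\tr((\nabla u)^2)\bigr]
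 \geq\norm{u_\xi}_2^2+\E\av{(u^1\cdot s^2)^2}+\E\tr((\nabla u)^2).
\]
Superscripts on $u$ and $s$ denote two samples of $x$ given $z$. The matrix
$\nabla u-\av{\nabla u}=\nabla^2w-\av{\nabla^2w}$ is symmetric. Differentiating
$\av u=0$ gives $\av{\nabla u}=-\av{us\T}$. Consequently
\[
 \av{\tr((\nabla u)^2)}\geq\tr(\av{\nabla u}^2)
 =\av{(u^1\cdot s^2)(u^2\cdot s^1)}\geq-\av{(u^1\cdot s^2)^2}.
\]
It follows that $\norm{u_\xi}_2\leq\norm{\mathcal Aw}_2$, and therefore
\[
 \E[J\,\mathcal Aw]=\E[(B_x-\av{B_x})\cdot u_\xi]
 \leq\norm{B_x-\av{B_x}}_2\norm{\mathcal Aw}_2 .
\]

To obtain \eqref{cv:goal}, it remains to show that the functions
$\mathcal Aw$ are dense in $\mathcal H$. Let $f\in\mathcal H$ be orthogonal to
all of them. The second-order part of $\mathcal Aw$ is
$-\Delta w+\av{\Delta w}$, and $\av f=0$. Thus the finitely many functions
$f(x,\cdot)$ weakly solve a linear system with smooth coefficients whose
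principal part is the Laplacian. By elliptic regularity they are smooth.
Take $w=\chi^2f$ for a cutoff function $\chi(z)$. Then
$0=\E[Df\cdot(\chi^2Df+2\chi f\nabla\chi)]$, so
$\norm{\chi Df}_2\leq2\norm{f\nabla\chi}_2$. Letting $\chi\uparrow1$ with
$\nabla\chi\to0$ uniformly gives $Df=0$. Hence $f$ is a function of $x$ plus a
function of $z$. Since it lies in $\mathcal H$, it vanishes.
\end{proof}

\begin{proposition}\label{cv:neuron}
For fixed $\mu$ and $q$, the function $r\mapsto\Psi_\ell(\mu;q,r)$ is concave.
\end{proposition}
\begin{proof}
Fix a common partition. With $A=(\beta^{-1}I+v_\ell)^{-1}$, the terminal
function \eqref{eq:terminal} equals a constant plus
\[
 -\tfrac12g\T Ag+\log\sum_\tau
  \exp\{\lambda(\tau)-\tfrac12\tau\T A\tau+\tau\cdot Ag+\phi(\tau)\cdot b\}.
\]
Subtract from each $f_j$ the solution of the recursion with terminal function
$-g\T Ag/2$, which is a quadratic form plus a constant. The difference
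satisfies the same recursion, with the step $g\mapsto g+g_j$ replaced by a
linear map of $g$ plus independent centered Gaussian noise. The final value
of $Ag$ is thus a sum of independent centered Gaussian increments, one for
each level. By (C1), after shifting $\lambda$,
\[
 \psi_\ell(\lambda)=\mathrm{const}+\E\log\sum_{\gamma,\tau}w_\gamma
   \exp\{\lambda(\tau)+\tau\cdot\hat g(\gamma)+\phi(\tau)\cdot b(\gamma)\}.
\]
Here $\hat g$ and $b$ are independent Gaussian tree fields, and $b$ has
covariance $r^\ell_{\gamma\wedge\gamma'}$. The constant, the shift and the law
of $\hat g$ do not depend on $r$. For $\ell=0$, take $\hat g=0$.

Keep the $M$ largest Poisson points at every vertex, in random order. At depth
$j$ they are $e^{-t_i/\zeta_j}$, where $(t_1,\ldots,t_M)$ has density
proportional to $\exp(\sum_it_i-e^{\max_it_i})$. This density is log-concave.
The unnormalized log weights of the truncated cascade are linear in these
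variables, so they also have a log-concave law. Apply Lemma~\ref{cv:general}
on $\{1,\ldots,M\}^k\times\Sigma_\ell$, with the product of the uniform law and
$\mu_\ell/a_\ell$. The model is invariant under tree automorphisms and convex
in $\lambda$. We may therefore restrict the infimum to functions of $\tau$.
The covariance is affine in $r$, so the truncated neuron term is concave. As
$M\to\infty$, the truncation error tends to zero uniformly in $\lambda$, by
dominated convergence. Concavity passes to the limit.
\end{proof}

\section{The pressure lower bound}\label{sec:lower}

\begin{proposition}\label{lo:pressure}
In Theorem~\ref{main:pressure}, $\liminf_N\Phi_N\geq P_*(\mu,\beta)$.
\end{proposition}

The function $P_*$ is lower semicontinuous on profiles with fixed supports.
By Lemma~\ref{rpc:profile}, we may assume that the masses $a_0,\ldots,a_L$ are
rational and that all spins lie in the sets $\Sigma_\ell$. Let $D$ be a common
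denominator. A bounded change in $N$ changes $\Phi_N$ by $o(1)$, so we take
$N\in D\mathbb N$ and $m_\ell=a_\ell N$.

\subsection{A soft constraint}
Let $\Phi_N^\Lambda$ be the pressure obtained by summing
$\exp\{-\beta H/2-\Lambda N\norm{\hat\mu-\mu}^2\}$ over all configurations.
There are polynomially many empirical profiles. Lemma~\ref{rpc:profile} gives
\begin{equation}\label{lo:soft}
 \Phi_N-o(1)\leq\Phi_N^\Lambda\leq\Phi_N+\omega_1(\Lambda)+o(1),
 \qquad\lim_{\Lambda\to\infty}\omega_1(\Lambda)=0 .
\end{equation}
Perturb this system as in Appendix~\ref{sec:cascades}. The overlap $R_{12}$ is
block diagonal, with blocks
\[
 R^\ell_{12}=\frac1N\phi(\sigma^1_\ell)\T\phi(\sigma^2_\ell),\qquad
 S^\ell_{12}=\frac{\beta^2}N(Y^1_{\ell+1})\T Y^2_{\ell+1},\qquad 0\leq\ell<L.
\]
The additional observables are the entries of $\hat\mu$ and
\[
 \hat\theta_\ell=\frac\beta NY_{\ell+1}\cdot(\sigma_{\ell+1}-Y_{\ell+1}).
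\]
In these definitions, project each $Y_\ell$ onto a ball of radius $C\sqrt N$.
For large $C$, the projection has no effect when all
$\norm{W_\ell}_{\rm op}\leq K$.

Given the weights, the Gaussian Poincar\'e inequality bounds the variance of
$\log Z_N(u)$ by $CN^{2/3}$. By Gaussian interpolation, its conditional mean
is locally Lipschitz in the weights, with constant
$CN(1+\max_\ell\norm{W_\ell}_{\rm op})$. The weights have variance $1/N$, so the
total variance is $O(N)$. Lemma~\ref{rpc:sync} thus applies at a maximizer
$u_N$ of $A_N$. Telescoping the maxima of \eqref{rpc:A} gives
\begin{equation}\label{lo:telescope}
 \liminf_N\Phi^\Lambda_N\geq\mathcal I:=\liminf_N\frac1D
   \bigl(\E\log Z_{N+D}(u_N)-\E\log Z_N(u_N)\bigr).
\end{equation}
Pass to a subsequence attaining $\mathcal I$ along which, in the system of
size $N$, the array converges in law, $\hat\mu\to\nu$ and
$\hat\theta_\ell\to\theta_\ell$. The last two limits are deterministic. Put
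$\delta=\nu-\mu$. Comparing the penalties $\Lambda$ and $\Lambda/2$ by
convexity, and using \eqref{lo:soft}, gives
\begin{equation}\label{lo:delta}
 \Lambda\norm\delta^2\leq2\omega_1(\Lambda/2).
\end{equation}
In the rest of this appendix, $\rho_\ell$ means $\rho_\ell(\nu)$.

\subsection{Adding neurons}
The larger system has $a_\ell D$ new spins $\tau_i$ in layer $\ell$. Take the
old block of each of its matrices to be $(N/(N+D))^{1/2}W_\ell$. For a new spin
in layer $\ell$, let $w_i$ be its weights from the old part of layer $\ell-1$,
and let $w_i'$ be its weights to the old part of layer $\ell+1$. Its cavity
fields are
\[
 g_i=\phi(\sigma_{\ell-1})\T w_i,\qquad b_i=\beta Y_{\ell+1}\T w'_i .
\]
Given the smaller system, these are independent centered Gaussian fields.
Their covariances are $R^{\ell-1}$ and $S^\ell$, up to a negligible factor
$1+O(1/N)$. Put
\[
 T_i=-\frac\beta2\norm{\tau_i-g_i}^2+\phi(\tau_i)\cdot b_i
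     -\frac\beta2a_{\ell+1}\norm{\phi(\tau_i)}^2-2\Lambda\delta_\ell(\tau_i).
\]
For $\ell=0$, omit the first term. For $\ell=L$, set $b_i=0$, $S^L=0$ and
$a_{L+1}=0$. Let $\av\cdot$ be the Gibbs measure of the smaller system. Let
$\av\cdot_*$ be its product with counting measure on the new spins, tilted by
$\exp\sum_iT_i$ and normalized.

\begin{lemma}\label{lo:increment}
Along the chosen subsequence,
\begin{equation}\label{lo:formula}
 \mathcal I=\lim_N\frac1D\E\log\Bigl\langle\sum_\tau e^{\sum_iT_i}\Bigr\rangle
  -\frac12\sum_{\ell<L}\theta_\ell+2\Lambda\delta\cdot\nu-\Lambda\norm\delta^2 .
\end{equation}
The expectation of a bounded function of the weights and finitely many
replicas in the larger system differs by $o(1)$ from its value under
$\E\av\cdot_*$. Under either law, the overlaps and observables of the two
systems differ by $o(1)$ in probability.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of old configurations on which all $g_i$, $b_i$ and
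$\sigma_{\ell+1}\T w_i'$ have norm at most $N^{1/20}$. Gaussian tails give
$\E\av{\ind_{\Omega^c}}=O(N^{-10})$. Outside an event of probability
$O(N^{-10})$, the following hold: $\Omega$ is nonempty, the operator norms are
bounded, the weights between two new spins are at most $N^{-2/5}$, and
$w_i'\cdot w_j'$ is within $N^{-2/5}$ of $a_{\ell+1}\ind\{i=j\}$. Events of
this probability can be discarded, since the log partition functions are
$O(N)$ in $L^2$.

On the old rows of layer $\ell+1$, the residual of the larger system is
\begin{equation}\label{lo:residual}
 Y_{\ell+1}+\Bigl(\frac D{2N}+O(N^{-2})\Bigr)W_{\ell+1}\phi(\sigma_\ell)
       -\sum_iw_i'\phi(\tau_i)\T .
\end{equation}
On a new row it is $\tau_i-g_i+O(N^{-2/5})$. Expand the squares in the energy
and in the penalty. Uniformly on $\Omega$, the unperturbed exponent increases by
\[
 \sum_iT_i+D\Bigl(-\frac12\sum_\ell\theta_\ell+2\Lambda\delta\cdot\nu
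   -\Lambda\norm\delta^2\Bigr)
 +O\bigl(\norm{\hat\mu-\nu}+\norm{\hat\theta-\theta}\bigr)+o(1).
\]
The same expansion shows that the overlaps and observables change by
$O(N^{-9/10})$ on $\Omega$. The means and covariances of the two perturbations
therefore differ there by $O(N^{2/3-9/10})=o(1)$. By Gaussian interpolation
given the weights, exchanging them changes the expected restricted log
partition function and bounded replica averages by $o(1)$.

Jensen's inequality and Gaussian moment bounds control the logarithm of the
tilted normalization in $L^2$. This also holds after restriction to $\Omega$,
on the event $\av{\ind_\Omega}\geq1/2$. Hence we may remove the restriction
from the tilted measure. We may also drop the bounded error term above, which
tends to zero in probability.

It remains to remove the restriction from the larger system. Denote its
quantities by a tilde. Its spins are exchangeable within each layer. The
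operator norm bounds thus show that row $i$ of each of
\[
 \tilde W_\ell\phi(\tilde\sigma_{\ell-1}),\qquad
 \tilde W_{\ell+1}\T\tilde Y_{\ell+1},\qquad
 \tilde W_{\ell+1}\T\tilde\sigma_{\ell+1}
\]
has bounded second moment. By \eqref{lo:residual}, the same is true of the
three fields defining $\Omega$. The Gibbs mass of $\Omega$ therefore tends to
one in probability, which proves the assertions about replicas.

For the logarithm, we need a lower bound on this mass that is uniformly
integrable on the logarithmic scale. Given the weights, the log mass is a
difference of two log partition functions, and its Gaussian gradient is
bounded by $CN^{1/3}$ times the mass of $\Omega^c$. We avoid estimating it:
restriction can only decrease the partition function, so the computation
above gives \eqref{lo:formula} with $\geq$ in place of equality, and
\eqref{lo:telescope} remains true if $\mathcal I$ is replaced by the limiting
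increment of the restricted partition function. From now on, and in
\eqref{lo:formula}, $\mathcal I$ denotes this restricted increment. The limit
in \eqref{lo:formula} exists by Lemma~\ref{rpc:cavity}.
\end{proof}

Exchangeability in the larger system now gives, for a new spin in layer $\ell$
and every bounded continuous $\chi$,
\begin{equation}\label{lo:exchange}
 a_\ell\E\av{\ind\{\tau_i=\tau\}}_*\to\nu_\ell(\tau),\qquad
 \E\av{(a_\ell\phi(\tau_i^1)\phi(\tau_i^2)\T-R^\ell_{12})\chi(R_{12})}_*\to0,
\end{equation}
the second for $\ell<L$. It also identifies $\theta_\ell$. In the larger
system, the mean of $\hat\theta_\ell$ is, up to $o(1)$, $a_\ell$ times that of
$\beta\phi(\tau_i)\cdot(\tilde W_{\ell+1}\T\tilde Y_{\ell+1})_i$. By
\eqref{lo:residual}, this last quantity is
$\phi(\tau_i)\cdot b_i-\beta a_{\ell+1}\norm{\phi(\tau_i)}^2+o(1)$. The field
$b_i$ has bounded second moment in the larger system and, by integration by
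parts, under $\E\av\cdot_*$. We can therefore compute under $\E\av\cdot_*$.
Integration by parts in $b_i$, followed by \eqref{lo:exchange}, gives
\begin{equation}\label{lo:theta}
 \theta_\ell=\rho_\ell\cdot S^\ell_{11}
   -\lim_N\E\av{R^\ell_{12}\cdot S^\ell_{12}}_*-\beta a_{\ell+1}\tr\rho_\ell ,
\end{equation}
where $S_{11}^\ell$ denotes the deterministic limit.

\subsection{Evaluation on cascades}
\begin{proof}[Proof of Proposition~\ref{lo:pressure}]
Approximate the limiting array by cascade arrays indexed by $p\to\infty$. Let
$q^{\ell,p}$ and $r^{\ell,p}$ be the paths of the blocks $R^\ell$ and $S^\ell$.
The cavity fields become Gaussian tree fields plus residual Gaussians, which
restore the diagonal blocks and are integrated inside the Gibbs average.
Integrating the residual part of $b_i$ gives the terminal function
\eqref{eq:terminal} with
\[
 \lambda^p_\ell(\tau)=-2\Lambda\delta_\ell(\tau)
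   -\frac\beta2a_{\ell+1}\norm{\phi(\tau)}^2
   +\frac12\phi(\tau)\T\bigl(S^\ell_{11}-r^{\ell,p}(1)\bigr)\phi(\tau).
\]
By Lemma~\ref{rpc:cavity} and (C1), the first term in \eqref{lo:formula} is
$\lim_p\sum_\ell a_\ell\psi_\ell(\lambda_\ell^p)$. By (C2), the tilt preserves
the law of $R_{12}$. The limit in \eqref{lo:theta} is therefore
$\lim_p\int q^{\ell,p}\cdot r^{\ell,p}$.

In the tilted cascade, let $\nu^p_\ell$ be $a_\ell$ times the law of a new spin
in layer $\ell$, and put
\[
 \tilde q^{\ell,p}_j
 =a_\ell\,\E\bigl[\phi(\tau^1)\phi(\tau^2)\T\mid\gamma^1\wedge\gamma^2=j\bigr].
\]
By \eqref{rpc:martingale}, this is a path bounded by $\rho_\ell(\nu^p)$. We
claim that
\begin{equation}\label{lo:consistent}
 \nu^p\to\nu,\qquad\int_0^1\norm{\tilde q^{\ell,p}-q^{\ell,p}}\to0 .
\end{equation}
The first limit follows from Lemma~\ref{rpc:cavity} and \eqref{lo:exchange}.
For the second, view both paths as bounded nondecreasing functions of the
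limiting variable $Q_{12}$. By Helly's theorem, every subsequence has a
further subsequence along which they converge pointwise. By
\eqref{lo:exchange}, the two limits have the same integral against every
continuous function of $Q_{12}$. They thus agree almost surely.

We now make the data exactly consistent. For $\ell=1,\ldots,L$ in order,
replace the inputs $(q^{\ell-1,p},\rho_{\ell-1})$ of layer $\ell$ by
$(\tilde q^{\ell-1,p},\rho_{\ell-1}(\nu^p))$, and recompute $\nu_\ell^p$ and
$\tilde q^{\ell,p}$. Since the transitions factorize, this does not affect the
other layers. By \eqref{lo:consistent}, it does not change the limiting array
law. Lemma~\ref{rpc:cavity} shows that all the preceding limits remain valid.

After these replacements, $\tilde q^p$ is a trial for $\nu^p$. The gradient of
the convex function $a_\ell\psi_\ell$ at $\lambda_\ell^p$ is $\nu_\ell^p$. Hence
$\lambda^p_\ell$ attains the infimum in \eqref{eq:neuron} at $r=r^p$. At this
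fixed $\lambda$, the derivative of $a_\ell\psi_\ell$ along a segment of paths
with direction $c$ is
\[
 \frac12\Bigl(\rho_\ell(\nu^p)\cdot c(1)-\int_0^1\tilde q^{\ell,p}\cdot c\Bigr).
\]
This follows from Gaussian integration by parts and (C2) on a common
refinement; inserting zero increments does not change $\tilde q^{\ell,p}$. The
derivative cancels that of $\mathcal B$. Thus
$\mathcal P(\nu^p;\tilde q^p,\cdot)$ is touched from above at $r^p$ by a
function with zero directional derivatives. By Proposition~\ref{cv:neuron},
$r^p$ is a global maximizer.

Substituting $\lambda^p$ and using \eqref{lo:theta} and \eqref{lo:formula}, we
obtain
\[
 \sup_r\mathcal P(\nu^p;\tilde q^p,r)
 =\sum_\ell a_\ell\psi_\ell(\lambda^p_\ell)+2\Lambda\delta\cdot\nu
    -\frac12\sum_{\ell<L}\theta_\ell+o_p(1)
 =\mathcal I+\Lambda\norm\delta^2+o_p(1).
\]
Let $p\to\infty$ and then $\Lambda\to\infty$. Equations \eqref{lo:soft},
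\eqref{lo:telescope} and \eqref{lo:delta} give
$P_*(\mu,\beta)\leq\liminf_N\Phi_N$.
\end{proof}

\section{The pressure upper bound}\label{sec:upper}

\begin{proposition}\label{up:pressure}
In Theorem~\ref{main:pressure},
$\limsup_N\Phi_N\leq\sup_r\mathcal P(\mu;q,r)$ for every trial $q$.
\end{proposition}

Applying this to nearby profiles and using Lemma~\ref{rpc:profile} gives
$\limsup_N\Phi_N\leq P_*(\mu,\beta)$. Together with
Proposition~\ref{lo:pressure}, this proves Theorem~\ref{main:pressure}.

\begin{proof}
Assume that the supremum, denoted by $P_q$, is finite. By
Lemma~\ref{rpc:profile}, we may take all spins in the sets $\Sigma_\ell$. Fix
$\eps\in(0,1)$, and refine the partition so that all $\pi_j\leq\eps^2$. Let $r$
be a list of paths on this partition, and let $\norm r^2$ be the sum of the
squared norms of its values.

For each spin, take independent Gaussian tree fields $g_{\ell i}(\gamma)$ and
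$b_{\ell i}(\gamma)$ with covariances $q^{\ell-1}_{\gamma\wedge\gamma'}$ and
$r^\ell_{\gamma\wedge\gamma'}$. For $t\in[0,1]$ and $\ell\geq1$, put
\begin{align*}
 y_{\ell i}&=\sigma_{\ell i}-\sqrt t\,(W_\ell\phi(\sigma_{\ell-1}))_i
        -\sqrt{1-t}\,g_{\ell i}(\gamma),\\
 U_\ell(y)&=\log\E\exp\{-\tfrac\beta2\norm{y-\sqrt{1-t}\,v_\ell^{1/2}G}^2\}.
\end{align*}
Give each state $(\sigma,\gamma)$ with $\hat\mu=\mu^N$ the weight
\[
 w_\gamma\exp\Bigl\{\sum_{\ell\geq1,\,i}U_\ell(y_{\ell i})
       +\sum_{\ell<L,\,i}\phi(\sigma_{\ell i})\cdot b_{\ell i}(\gamma)\Bigr\}.
\]
Perturb this system using the block diagonal overlap with blocks
$R^\ell_{12}$, $\ell<L$, and $\gamma^1\wedge\gamma^2$. Each perturbation kernel
is a polynomial in $\gamma^1\wedge\gamma^2$ whose coefficients are positive
semidefinite kernels in $\sigma$. Its field is therefore a sum of independent
marks along the tree, and (C1) and (C2) apply.

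The quantity $-\sum U_\ell(y_{\ell i})$ lies between $c\norm y^2$ and
$C(\norm y^2+N)$. Its Gibbs mean can only increase if it is removed from the
weight. The measure then becomes independent of $W$ and $g$. Hence
\begin{equation}\label{up:moment}
 \E\av{\norm y^2}^2\leq CN^2,
\end{equation}
with $C$ independent of the partition and of $t,r,u$. Combining (C1) with the
Gaussian Poincar\'e inequality in the root marks, which include $W$, gives
$\Var\log Z_N\leq CN$ for bounded $r$ and a fixed partition.

With $A_N$ as in \eqref{rpc:A}, and constants $C_0$ and $\eta\in(0,1)$ to be
chosen, consider
\[
 V_N(t,r,u)=\frac1NA_N(t,r,u)-\mathcal B(q,r)-\eta\norm r^2-C_0\eps t .
\]
At $t=0$, insert the factors $e^{\lambda(\sigma_{\ell i})}$, whose product is
constant at profile $\mu^N$, and then drop the constraint. The recursion
factorizes over the spins. Optimizing $\lambda$ gives
\begin{equation}\label{up:zero}
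 V_N(0,r,u)\leq P_q-\eta\norm r^2+o(1).
\end{equation}
This is uniform for bounded $r$, because $A_N/N$ is Lipschitz in $r$ uniformly
in $N$. The same Lipschitz bound shows that $V_N$ has a maximizer with
$\norm r\leq C/\eta$. Since $U_\ell\leq0$, Jensen's inequality at $t=0$ gives
$V_N(t,r,u)\leq V_N(0,r,u)+C$. The maximum is bounded below by its value at
$r=0$. Thus \eqref{up:zero} improves the bound at a maximizer to
$\eta\norm r^2\leq C+o(1)$, with $C$ independent of $\eta$.

Suppose that a maximizer has $t>0$ for infinitely many $N$. Define
\[
 S^\ell_{12}=\frac1N\sum_i\nabla U_{\ell+1}(y^1_{\ell+1,i})
                          \nabla U_{\ell+1}(y^2_{\ell+1,i})\T .
\]
By \eqref{up:moment}, $\E\av{\norm{S^\ell_{12}}^2}\leq C$. Differentiate in $t$
and integrate by parts in $W$ and $g$. The one-replica terms cancel up to
$o(1)$, because $R_{11}^{\ell-1}-q^{\ell-1}(1)=v_\ell+o(1)$ and
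$\partial_tU_\ell=-\frac12v_\ell\cdot(\nabla^2U_\ell+\nabla U_\ell\nabla U_\ell\T)$.
Writing $j=\gamma^1\wedge\gamma^2$, we obtain
\begin{equation}\label{up:time}
 0\leq\partial_tV_N=-\frac12\sum_{\ell<L}
     \E\av{(R^\ell_{12}-q^\ell_j)\cdot S^\ell_{12}}-C_0\eps+o(1),
\end{equation}
with a left derivative if $t=1$.

Let $\bar R_j^\ell$ and $\bar S^\ell_j$ be the conditional means given $j$. By
\eqref{rpc:martingale}, $\bar S^\ell$ is a path. Adding a positive multiple of
it to $r^\ell$ is an admissible variation. Maximality therefore gives
\begin{equation}\label{up:response}
 -\frac12\sum_j\pi_j(\bar R^\ell_j-q^\ell_j)\cdot\bar S^\ell_j
 \leq C'\sqrt\eta+o(1),
\end{equation}
where $C'$ may depend on the partition but not on $\eta$.

Apply Lemma~\ref{rpc:sync} along a subsequence. In the limit, $R^\ell_{12}$ and
$j$ are nondecreasing functions of one variable. Given $j$, the matrix
$R^\ell_{12}$ thus lies in a set of diameter $d_j$, with $\sum_jd_j\leq C$. Hence
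\[
 \E\av{\norm{R^\ell_{12}-\bar R^\ell_j}^2}\leq\sum_j\pi_jd_j^2+o(1)
 \leq C\eps^2+o(1).
\]
By Cauchy--Schwarz, \eqref{up:time} and \eqref{up:response} imply
$C_0\eps\leq C_2\eps+LC'\sqrt\eta$. Here $C_2$ is independent of $\eps$, $\eta$
and $C_0$. This is impossible if $C_0=C_2+1$ and $\eta$ is small.

For large $N$, the maximum is therefore attained at $t=0$. Comparing with
$(t,r)=(1,0)$ and using \eqref{up:zero} gives
$\limsup_N\Phi_N\leq P_q+C_0\eps$. Let $\eps\downarrow0$.
\end{proof}

\section{Zero temperature and the injectivity threshold}\label{sec:completion}

\subsection{Well-separated pairs}
Let $H_{\min}$ be the minimum of $H$ at profile $\mu^N$. There are at most
$e^{CN}$ configurations, so $\E H_{\min}/N$ is within $C/\beta$ of
$-2\Phi_N/\beta$. Theorem~\ref{main:pressure} shows that the limit
$\mathcal G(\mu)$ exists and that $\E H_{\min}/N\to\mathcal G(\mu)$. If the
configurations satisfy $\norm\sigma^2\leq BN$, then $\sqrt{H_{\min}}$ is
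$\sqrt{BN}$-Lipschitz in the weights. Thus
\begin{equation}\label{full:concentration}
 \Prob\bigl\{|\sqrt{H_{\min}}-\E\sqrt{H_{\min}}|\geq\eps\sqrt N\bigr\}
 \leq2e^{-\eps^2N/(2B)} .
\end{equation}

\begin{lemma}\label{full:transfer}
The number $e_L(\kappa)$ is finite. For every $\eta>0$, the following hold
along any sequence satisfying \eqref{eq:ratios}.
\begin{enumerate}
\item[(a)] For every $t\in(0,1]$, we have
$s_L^{(t)}\geq\sqrt{e_L(\kappa)}-\eta$ with overwhelming probability.
\item[(b)] For some $t\in(0,1]$, we have
$s_L^{(t)}\leq\sqrt{e_L(\kappa)}+\eta$ with overwhelming probability.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $s_L^{(t)}\leq s$ with probability $e^{-o(N)}$ along a
subsequence. We show that $e_L(\kappa)\leq s^2$. This proves (a), and the
choice $s=K^L$ proves finiteness.

Restrict to the event $\norm{W_\ell}_{\rm op}\leq K$. Scale an optimal pair so
that $\norm{x-y}=\sqrt N$. The pair and its preactivations form a configuration
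with $H=0$ and $\norm\sigma^2\leq BN$, where $B$ depends on $t$. Fix a small
$\eps$ and a large $M$. In each layer, choose a set of $j=\lceil BN/M^2\rceil$
rows that contains all spins of norm above $M$. Replace the $j\times2$ block
on these rows by a nearest point of an $\eps\sqrt N$-net of the ball of radius
$\sqrt{BN}$. If $M$ is large enough, there are at most $e^{\eps^2N}$ choices of
sets and blocks. For one deterministic choice, with probability at least
$e^{-2\eps^2N}$, there is a configuration containing those blocks with
\begin{equation}\label{full:approximate}
 H\leq C\eps^2N,\qquad|\Delta_0(\hat\mu)-1|\leq C\eps,\qquad
 \Delta_L(\hat\mu)\leq s^2+C\eps .
\end{equation}
Constants $C$ here do not depend on $\eps$ or $M$.

Let $X$ be the block in layer $\ell$. The pair of Gram matrices
$(X\T X,\phi(X)\T\phi(X))$ is a sum over rows and lies in a space of dimension
six. By the conic Carath\'eodory theorem and the homogeneity of $\phi$, it is
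also the pair of Gram matrices of six rows. Replace each of these rows by
$\lfloor j/6\rfloor$ copies scaled by $\lfloor j/6\rfloor^{-1/2}$, and fill the
remaining rows with zeros. The resulting block $X'$ has entries at most $CM$
and the same two Gram matrices. Hence $X'=O_\ell X$ and
$\phi(X')=O'_\ell\phi(X)$ for deterministic orthogonal matrices, which we
extend by the identity to the whole layer.

Replace each $X$ by $X'$ and each $W_\ell$ by
$O_\ell W_\ell(O'_{\ell-1})\T$. This preserves the law of the weights, their
norms, and all quantities in \eqref{full:approximate}. Every spin is now
bounded by $CM$. Rounding to $\eps\mathbb Z^2$ preserves
\eqref{full:approximate}, with a larger $C$, and leaves polynomially many
empirical profiles. One of them has $H_{\min}\leq C\eps^2N$ with probability at
least $e^{-3\eps^2N}$. By \eqref{full:concentration}, a subsequential limit
$\mu$ of these profiles satisfies $\mathcal G(\mu)\leq C\eps^2$. Dilate its
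spins to make $\Delta_0(\mu)=1$. The functions $\mathcal G$ and $\Delta_L$ are
homogeneous of degree two under dilation. Letting $\eps\downarrow0$ in
\eqref{eq:e} gives $e_L(\kappa)\leq s^2$.

For (b), fix $\delta>0$ and choose $\mu$ with $\Delta_0(\mu)=1$,
$\mathcal G(\mu)\leq\delta$ and $\Delta_L(\mu)\leq e_L(\kappa)+\delta$. Take
empirical profiles $\mu^N\to\mu$. With overwhelming probability, some
configuration of profile $\mu^N$ has $H\leq2\delta N$. Let $x,y$ be the columns
of $\sigma_0$. Induction over the layers shows that $(h_L(x),h_L(y))$ is within
$C\sqrt{\delta N}$ of $\phi(\sigma_L)$, where $C$ depends only on $K$ and $L$.
The difference quotient is thus at most $\sqrt{e_L(\kappa)}+C\sqrt\delta+o(1)$.
After scaling, the pair is admissible for $s_L^{(t)}$, with $t$ depending only
on $\mu$.
\end{proof}

\subsection{Induction on depth}
\begin{proof}[Proof of Theorem~\ref{main:threshold}]
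The quantity $s_L^{(t)}$ can only decrease when the input space is enlarged,
and $s_L^{(t)}\leq Ks_{L-1}^{(t)}$. By Lemma~\ref{full:transfer}, $e_L$ is
nonincreasing and $\kappa_L\leq\kappa_{L-1}$. Here we set $\kappa_0=\infty$ and
interpret an empty supremum in \eqref{eq:threshold} as zero. If $\kappa>a_1$,
then $W_1$ has a kernel and $s_L^{(1)}=0$. Hence $\kappa_L\leq a_1$.

We prove (i) by induction on $L$. Choose $\kappa<\kappa'<\kappa_L$. Condition
\eqref{geo:stable} holds by the induction hypothesis, or trivially if $L=1$.
Proposition~\ref{geo:separate} and Lemma~\ref{full:transfer}(a) give, for
every $\eta>0$,
\begin{equation}\label{full:lower}
 s_L\geq\sqrt{e_L(\kappa')}-2\eta\quad\text{with overwhelming probability.}
\end{equation}
Since $e_L(\kappa')>0$, this is the lower bound in (i). The upper Lipschitz
constant is at most $K^L$.

For (ii), let $\ell$ be the least depth with $\kappa_\ell<\kappa$. Choose
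$\kappa_\ell<\kappa'<\kappa''<\kappa$. Since $\kappa''<\kappa_{\ell-1}$,
part~(i) gives \eqref{geo:stable} for the network of depth $\ell$ at ratio
$\kappa''$. Since $e_\ell(\kappa')=0$, Lemma~\ref{full:transfer}(b) gives the
hypothesis of Proposition~\ref{geo:exact} at ratio $\kappa'$. With overwhelming
probability, $h_\ell$ therefore has a collision in a coordinate subspace of
dimension $\lfloor\kappa''N\rfloor\leq n$. This is also a collision for $h_L$.

For (iii), the upper bound is Lemma~\ref{full:transfer}(b). If $e_L$ is
continuous and positive at $\kappa$, then $\kappa<\kappa_L$. Letting
$\kappa'\downarrow\kappa$ in \eqref{full:lower} gives the lower bound.

It remains to prove that $\kappa_L>0$. A sufficiently wide single layer is
injective with probability tending to one \cite{Puthawala,Xie}, so (ii) gives
$\kappa_1>0$. Suppose that $\kappa_{L-1}>0$. By (i) for one layer, there are
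$b,c>0$ such that the last layer is injective on any fixed subspace of
dimension at most $bN$, except with probability $e^{-cN}$. The map $h_{L-1}$ is
linear on each of at most $\prod_{\ell<L}(em_\ell/n)^n$ closed regions that
cover $\R^n$. For small $\kappa$, there are at most $e^{cN/2}$ pairs of
regions. The images of each pair span a subspace of dimension at most
$2n\leq bN$ that is independent of $W_L$. A union bound shows that $h_L$ is
injective with overwhelming probability. By (ii), $\kappa_L\geq\kappa>0$.
\end{proof}

Corollary~\ref{main:equal} follows from the theorem and the inequalities
$\kappa_L\leq\kappa_{L-1}$.

\end{document}
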